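# An elementary proof that noncommutative Darboux transformations preserve bispectrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiger, Horozov and Yakimov derive the bispectrality of noncommutative Darboux transformations by inverting operators in Ore localizations. We prove their theorem for differential operators using only linear algebra and uniqueness for ordinary differential equations. Their abstract bimodule version needs an additional cancellation hypothesis, and with it follows from a single common multiple. An appendix gives one short proof of their two classification theorems, with one correction.

## 1. Statement and background

Let $R$ be a finite-dimensional unital complex algebra, let $\Omega_1,\Omega_2\subset\mathbb C$ be domains, and let $\Psi(x,z):\Omega_1\times\Omega_2\to R$ be holomorphic. Differential operators in $x$ with $R$-valued coefficients act on the left. Those in $z$ act on the right, by
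$$\Psi\cdot(a(z)\partial_z^k)=(-\partial_z)^k(\Psi a).$$
The two actions commute. Assume that $\Psi$ is *nonsplit*: no nonzero holomorphic differential operator in $x$ or in $z$ annihilates it.

Let $B_1$ be the algebra of holomorphic operators $X$ in $x$ such that
$$X\Psi=\Psi\, b(X)$$
for some holomorphic operator $b(X)$ in $z$. This operator is unique. Put $B_2=b(B_1)$.

**Theorem 1** ([GHY, Theorem 1.1]). *Let $L,P,Q,g\in B_1$. Suppose that $g=g(x)$ and $b(L)=f(z)$ are functions, invertible in $R$ at a generic point. If $L=Qg^{-1}P$, then $\Phi=P\Psi$ satisfies*
$$(PQg^{-1})\,\Phi=\Phi f,\qquad g\,\Phi=\Phi\,\big(f^{-1}b(Q)\,b(P)\big).\tag{1}$$

Generic invertibility is the meaning given to "regular" in [GHY, §2.2], and it is needed to write (1). Nothing is assumed about the leading coefficients of $L,P,Q$.

### Previous proofs

Darboux transformations entered the bispectral problem in [DG]. Further scalar results are in [W, BHY2, KR]. We know of three general arguments.

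* Bakalov, Horozov and Yakimov [BHY1, Theorem 3.2] treat algebras without zero divisors. They invert the factorization to get $g=PL^{-1}Q$, and apply an extension of $b$ to fractions.
* Geiger, Horozov and Yakimov [GHY, Theorem 2.1] carry this argument over to bimodules of algebras with zero divisors, by Ore localization. Later work such as [CY] quotes this result.
* Casper, Grünbaum, Yakimov and Zurrián [CGYZ, Theorem 2.7] avoid $L^{-1}$. However, their Definition 2.6 assumes that $\Psi$ is already an eigenfunction of $b(P)f^{-1}b(Q)$, and that $Q$ is not a left zero divisor.

The derivation of Theorem 1 in [GHY] rests on two steps that are asserted without detailed proof:

1. The regular functions in $B_i$ form an Ore set.
2. In the localized algebras, $L=Qg^{-1}P$ implies $g=PL^{-1}Q$.

Section 4 shows that each step can fail in the generality in which it is asserted.

### What is new

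Section 2 proves Theorem 1, with no added hypothesis and without either step. The proof uses no Ore condition and no property of the algebras $B_i$, and it inverts only functions. The idea is that the error term solves a differential equation in $x$. It therefore has finitely many initial data, so it also solves a differential equation in $z$. Nonsplitness then forces it to vanish.

The starting identity (3) below appears in [CGYZ]. The new point is that this identity suffices without their extra assumptions. A related finite-rank principle for scalar difference operators is used in [C].

The abstract version [GHY, Theorem 2.1] cannot be proved as printed, because it is false (Example A). Section 3 proves it under a cancellation condition which is necessary and sufficient for step 2. It thus covers every case in which the original argument is valid.

## 2. Proof of Theorem 1

Let $F_i$ be the field of quotients of holomorphic functions on $\Omega_i$. We allow operators with coefficients in $R\otimes F_i$, and call an operator *scalar* if its coefficients lie in $F_i$. Nonsplitness still holds for these operators, since we can clear denominators on the left for $x$ and on the right for $z$.

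**Step 1: the error term.** Put $T=Qg^{-1}$. Then $T\Phi=L\Psi=\Psi f$, and applying $P$ gives the first equation in (1).

Define a differential operator in $z$ by $D=b(P)f^{-1}b(Q)-b(g)$. Then
$$\Psi D=\Phi f^{-1}b(Q)-g\Psi.\tag{2}$$
If $D=0$, multiplying (2) on the right by $b(P)$ gives the second equation in (1). So it suffices to prove $D=0$. Applying $T$ to (2) gives
$$T\Psi D=\Psi\, b(Q)-Q\Psi=0.\tag{3}$$

**Step 2: a scalar equation in $x$.** The $F_1$-linear map $X\mapsto XT$ is injective. Indeed, $XT=0$ implies $X\Psi=XT\Phi f^{-1}=0$, so $X=0$.

Let $k=\operatorname{ord}T$ and $m=k\dim R$. The operators of order at most $j$ form an $F_1$-space of dimension $(j+1)\dim R$. Hence the operators $XT$ with $\operatorname{ord}X\le m$ have codimension $m$ among the operators of order at most $m+k$. The scalar operators of order at most $m$ form a subspace of dimension $m+1$. So some $S=XT$ is scalar and nonzero, and we may take it monic. By (3), $S\Psi D=0$.

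**Step 3: a scalar equation in $z$.** Let $r=\operatorname{ord}S$, and choose a point $x_0$ at which the coefficients of $S$ are holomorphic. For a scalar operator $Y$ in $z$, consider the initial data
$$\big(\partial_x^{\,i}(\Psi DY)(x_0,z)\big)_{0\le i<r}\in(R\otimes F_2)^r.$$
They depend right $F_2$-linearly on $Y$. The space of all $Y$ is infinite-dimensional over $F_2$, so the data vanish for some $Y\ne0$.

For generic $z$, the function $x\mapsto\Psi DY$ is holomorphic on $\Omega_1$, is annihilated by $S$, and has zero initial data. Hence $\Psi DY=0$, and nonsplitness gives $DY=0$. The leading coefficient of $Y$ is a nonzero scalar, so $D=0$. ∎

## 3. The bimodule version

In [GHY, Theorem 2.1], $b:B_1\to B_2$ is an isomorphism of arbitrary unital algebras, and $K_i\subset B_i$ are subalgebras. The set $r(K_i)$ of non-zero-divisors of $K_i$ is assumed to be a left Ore set of non-zero-divisors of $B_i$. The Ore condition says that for $e\in r(K_i)$ and $X\in B_i$ there are $s\in r(K_i)$ and $X'\in B_i$ with $sX=X'e$.

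Let $E_i$ be the resulting ring of left fractions $e^{-1}X$. The theorem takes place in a localized module, which is an $(E_1,E_2)$-bimodule. We allow any $(E_1,E_2)$-bimodule, with an element $\Psi$ such that $X\Psi=\Psi b(X)$ for all $X\in B_1$.

Call $P\in B_1$ *cancellable* if $XP=0$ implies $X=0$ for $X\in B_1$. The same implication then holds for $X\in E_1$, by clearing the denominator.

**Theorem 2.** *Let $L=Qg^{-1}P$, where $L,P,Q\in B_1$, $g\in r(K_1)$ and $f=b(L)\in r(K_2)$. The identity*
$$b(g)=b(P)f^{-1}b(Q)\tag{4}$$
*holds if and only if $P$ is cancellable. In that case $\Phi=P\Psi$ satisfies (1).*

*Proof.* Step 1 above is purely formal, so (4) implies (1).

Suppose $P$ is cancellable. By the Ore condition, choose $U,V\in B_1$ with $b(U)\in r(K_2)$ and $b(U)b(P)=b(V)f$. Then $UP=VL=VQg^{-1}P$, so $Ug=VQ$. Therefore
$$b(U)\,b(g)=b(V)\,b(Q)=b(U)\,b(P)f^{-1}b(Q).$$
Cancelling the unit $b(U)$ gives (4).

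Conversely, (4) and $XP=0$ imply $b(Xg)=0$, so $X=0$. ∎

Identity (4) is the image under $b$ of $g=PL^{-1}Q$, which is step 2 of the original argument. We obtained it without inverting $L$ or extending $b$.

**When cancellation is automatic.** It clearly holds if $B_1$ has no zero divisors. It also holds if $P$ is a differential, difference or $q$-difference operator with invertible leading coefficient.

It holds as well whenever $B_1$ is left Noetherian. Write $Qg^{-1}=h^{-1}G$ with $h\in r(K_1)$ and $G\in B_1$, and let $I=\{X\in B_1:XP=0\}$. Since $GP=hL$ is a non-zero-divisor, $XG\in I$ forces $X=0$. Thus the sum of left ideals $I+IG+IG^2+\cdots$ is direct, and each term is isomorphic to $I$. The Noetherian property gives $I=0$. This covers the matrix Weyl algebras used in the exponential and Airy cases of [GHY].

## 4. Two examples

These examples are not used in the proofs.

**Example A: cancellation cannot be omitted from Theorem 2.** Let $B$ be the algebra of difference operators on functions $\mathbb Z\to\mathbb C$, with arbitrary coefficients. Let $K$ be the subalgebra of multiplication operators. In [GHY, Theorem 2.1], take $B_1$, $B_2$ and the bimodule all equal to $B$. Take $b=\mathrm{id}$, $\Psi=1$, and all four distinguished subalgebras $A_i,K_i$ equal to $K$. Every non-zero-divisor of $K$ is a unit, so the Ore and torsion-freeness hypotheses hold.

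Define
$$(Pu)(x)=\begin{cases}u(x),&x\le0,\\u(x-1),&x\ge1,\end{cases}\qquad (Qu)(x)=\begin{cases}u(x),&x\le0,\\u(x+1),&x\ge1.\end{cases}$$
Let $g(1)=2$, and $g(x)=1$ otherwise. Since $Qu$ does not involve $u(1)$, we have $L:=Qg^{-1}P=QP=1$.

Here $\Phi=P$, so the second equation in (1) reads $gP=PQP=P$. This is false, because $(gPu)(1)=2u(0)$ whereas $(Pu)(1)=u(0)$.

**Example B: the Ore condition can fail in the setting of Theorem 1.** Take $R=M_2(\mathbb C)$ with matrix units $e_{ij}$, take $\Omega_i=\mathbb C$, and let
$$\Psi=\operatorname{diag}(e^{xz}+1,\ e^{xz}).$$
This function is nonsplit, because a nonzero polynomial times a nonconstant exponential is never constant. It is bispectral, with $b(\operatorname{diag}(1,\partial_x))=\operatorname{diag}(1,z)$ and $b(\operatorname{diag}(1,x))=\operatorname{diag}(1,-\partial_z)$.

Let $K_1$ be the algebra of functions in $B_1$. It contains $e_{11}$ and the non-zero-divisor $g=\operatorname{diag}(1,x)$. It also contains $X=xe_{12}$, with $b(X)=-\partial_ze_{12}$.

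For $\theta\in K_1$, evaluating $\theta\Psi=\Psi b(\theta)$ at $z=1$ gives polynomials $p,q,r$ with
$$\theta_{11}(e^x+1)=p(x)e^x+p(0),\qquad \theta_{21}(e^x+1)=q(x)e^x,\qquad \theta_{12}e^x=r(x)e^x+r(0).$$
Since $e^x+1$ has infinitely many zeros, $p$ is constant and $q=0$. So $\theta_{11}$ is constant and $\theta_{21}=0$. If $\theta_{12}$ is a constant $c$, the third equation gives $r\equiv c$ and $r(0)=0$, so $c=0$.

Now suppose $hX=X'g$ with $h\in K_1$ and $X'\in B_1$. Then $X'=hXg^{-1}=h_{11}e_{12}$ is a constant element of $K_1$, so $h_{11}=0$. Thus $he_{11}=0$, and $h$ is a zero divisor. Hence $r(K_1)$ is not a left Ore set.

## Appendix. The classification theorems

The classifications [GHY, Theorems 1.2 and 1.3] are proved there separately, using quasideterminants and Jordan chains of matrix polynomials. We replace these tools by the adjugate matrix and long division. The comparison of coefficients follows the idea of [GHY, §5.3].

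Let $H$ be either $\partial$ (with $N=1$) or a generalized Airy operator
$$H=\partial^N+\sum_{i=1}^{N-1}\alpha_i\partial^{N-i}+\alpha_0x,\qquad\alpha_0\ne0.$$
For $\lambda\in\mathbb C$, let $\psi_{\lambda1},\dots,\psi_{\lambda N}$ be a basis of $\ker(H-\lambda)$. In the first case take $e^{\lambda x}$. In the second take $\psi_i(x-\lambda/\alpha_0)$, where the $\psi_i$ form a basis of $\ker H$.

A *block* is a tuple $p\psi_{\lambda1},\dots,p\psi_{\lambda N}$, where $\lambda\in\mathbb C$ and $p=\sum_{j<N}p_j(x)\partial^j$ with $p_j\in\mathbb C[x]^n$.

**Theorem 3.** *Let $P$ be a monic $n\times n$ differential operator of order $k$, with coefficients meromorphic on $\mathbb C$. The following are equivalent.*

*(a) $P$ has rational coefficients, and $q(H)=QP$ for some matrix polynomial $q$ with $\det q\ne0$ and some operator $Q$ with rational coefficients.*

*(b) The meromorphic vector solutions of $Pv=0$ form an $nk$-dimensional space with a basis that is a union of blocks.*

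*In (a), $q$ can always be chosen scalar and monic.*

*Proof.* At a regular point, solutions of a monic operator of order $k$ have arbitrary initial data. Consequently:

(†) An operator of order less than $k$ that annihilates all these solutions is zero.

Put $\mathcal A=\mathbb C[x][\partial]$ and $\mathcal D=\mathbb C(x)[\partial]$. Let $Z=x$ if $H=\partial$, and $Z=-\partial/\alpha_0$ otherwise. Then $H$ and $Z$ generate $\mathcal A$, and $[H,Z]=1$. Hence
$$\mathcal A=\mathbb C[Z]+\mathcal A(H-\lambda),\qquad (H-\lambda)Z^j\psi_{\lambda i}=jZ^{j-1}\psi_{\lambda i}.\tag{5}$$

The functions $Z^j\psi_{\lambda i}$ are linearly independent, by the standard argument from Kashiwara's lemma. Different $\lambda$ give different generalized eigenspaces of $H$. For fixed $\lambda$, a relation with top exponent $j$ becomes a nontrivial relation among the $\psi_{\lambda i}$ after applying $(H-\lambda)^j$.

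By counting dimensions, the $Z^j\psi_{\lambda i}$ with $j<m_\lambda$ span the kernel of $\prod_\lambda(H-\lambda)^{m_\lambda}$. Also, clearing denominators and using (5) shows that for finite sums with $a_{\lambda i}\in\mathcal D$,
$$\sum_{\lambda,i}a_{\lambda i}\psi_{\lambda i}=0\iff a_{\lambda i}\in\mathcal D(H-\lambda)\ \text{ for all }\lambda,i.\tag{6}$$

*(a) implies (b).* We have $(\det q)(H)\,I_n=(\operatorname{adj}q)(H)\,QP$. So every local solution of $P$ extends to an entire function $v=\sum p_{\lambda i}\psi_{\lambda i}$ with $p_{\lambda i}\in\mathcal A^n$. Dividing by $H-\lambda$, we may take $\operatorname{ord}p_{\lambda i}<N$. The expression is then unique by (6).

Again by (6), $Pv=0$ exactly when each $p_{\lambda i}$ belongs to
$$V_\lambda=\{p\in\mathcal A^n:\ \operatorname{ord}p<N,\ \ Pp\in\mathcal D^n(H-\lambda)\}.$$
This space does not depend on $i$. Thus $\ker P=\bigoplus_{\lambda,i}V_\lambda\psi_{\lambda i}$, and bases of the $V_\lambda$ give the required blocks.

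*(b) implies (a).* Let $\widetilde P$ be a monic meromorphic operator of order $k$. By (†) for $H-\lambda$, it annihilates the block of $(\lambda,p)$ exactly when $\widetilde Pp$ has zero remainder on right division by $H-\lambda$. These conditions, for all blocks in the basis, form a linear system over $\mathbb C(x)$ in the coefficients of $\widetilde P$. By (†), its only meromorphic solution is $P$. Gaussian elimination shows that $P$ has rational coefficients.

By (5), there is a monic scalar polynomial $q$ such that $q(H)$ annihilates $\ker P$. Divide $q(H)I_n$ on the right by $P$. The quotient $Q$ has rational coefficients, and the remainder is zero by (†). ∎

An invertible leading coefficient $W(x)$ of $P$ is removed by replacing $(Q,P)$ with $(QW,W^{-1}P)$. Also, any rational factorization can be written as $QP=(Qc)(ac)^{-1}(aP)$, where the scalar polynomials $a,c$ clear denominators. This is the form used in Theorem 1. So Theorem 3 describes these Darboux transformations up to the rational left factor allowed in [GHY].

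For $H=\partial$ we obtain [GHY, Theorem 1.2]. In the Airy case we obtain [GHY, Theorem 1.3], except that its requirement that $N$ divide $\operatorname{ord}P$ must be dropped. For example, if $H=\partial^2-x$, the first-order operator
$$P=\partial-\begin{pmatrix}0&1\\x&0\end{pmatrix}$$
satisfies (b), with the single block $(\psi_i,\psi_i')^t$, $i=1,2$.

## References

Theorem numbers refer to the arXiv versions.

[BHY1] B. Bakalov, E. Horozov, M. Yakimov, *General methods for constructing bispectral operators*, Phys. Lett. A 222 (1996), 59–66; arXiv:q-alg/9605011.

[BHY2] B. Bakalov, E. Horozov, M. Yakimov, *Bispectral algebras of commuting ordinary differential operators*, Comm. Math. Phys. 190 (1997), 331–373.

[C] K. Castillo, *Polynomial eigenfunctions and recurrences of fixed length*, arXiv:2611.16547.

[CGYZ] W. R. Casper, F. A. Grünbaum, M. Yakimov, I. Zurrián, *Matrix valued discrete-continuous functions with the prolate spheroidal property and bispectrality*, arXiv:2302.05750.

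[CY] W. R. Casper, M. Yakimov, *The matrix Bochner problem*, arXiv:1803.04405.

[DG] J. J. Duistermaat, F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. 103 (1986), 177–240.

[GHY] J. Geiger, E. Horozov, M. Yakimov, *Noncommutative bispectral Darboux transformations*, arXiv:1508.07879.

[KR] A. Kasman, M. Rothstein, *Bispectral Darboux transformations: the generalized Airy case*, Physica D 102 (1997), 159–176.

[W] G. Wilson, *Bispectral commutative ordinary differential operators*, J. Reine Angew. Math. 442 (1993), 177–204.
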